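\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\def\R{\mathbb R}
\def\PP{\mathbb P}
\def\pa{\partial}
\def\e{\varepsilon}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cN{\mathcal N}
\def\cV{\mathcal V}
\def\cZ{\mathcal Z}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title[Navier-Stokes data with a vanishing component]{Type I blow-up of the 3-D Navier-Stokes system reduces to initial data with a vanishing component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the question whether the 3-D Navier-Stokes system is globally well-posed when only one component of the initial velocity is small. We first prove that, at any positive time, every strong solution can be approximated by solutions whose initial data are smooth and compactly supported, with third component equal to zero and second component arbitrarily small in $L^2\cap L^\infty$. We then prove that the system has a solution blowing up at Leray's rate in $L^p$ if and only if it has one starting from such data. Hence the answer to the question is negative as soon as there is a nonzero backward discretely self-similar solution with an $L^p$ profile. If a smooth force which is arbitrarily small in a critical norm is allowed, the negative answer is unconditional.
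\end{abstract}
\maketitle

\section{Introduction}

For a fixed $\nu>0$, we consider the system
\begin{equation*}
(NS_\nu)\quad\left\{\begin{array}{l}
\pa_tv+v\cdot\nabla v-\Delta_\nu v+\nabla P=0,\qquad (t,x)\in\R^+\times\R^3,\\
\dive v=0,\\
v|_{t=0}=v_0=(v_0^1,v_0^2,v_0^3),
\end{array}\right.
\end{equation*}
where $v$ is the velocity, $P$ is the pressure and $\Delta_\nu=\pa_1^2+\pa_2^2+\nu^2\pa_3^2$. The case of main interest is the classical Navier-Stokes system $(NS)=(NS_1)$. For every $\nu$, the system is invariant under the scaling $v\mapsto\lambda v(\lambda^2t,\lambda x)$.

Leray \cite{Le} constructed global weak solutions of $(NS)$. Strong solutions are global when $v_0$ is small in a scaling-invariant space, such as $\dot H^{\frac12}$ (Fujita and Kato \cite{FK}) or $BMO^{-1}$ (Koch and Tataru \cite{KT}). Zhang \cite{Zh}, Paicu and Zhang \cite{PZ} and recently Fujii \cite{Fu} showed that it suffices for two components of $v_0$ to be small, with a threshold depending on the remaining one. It is also known that one component governs the regularity if it is controlled for all time: see Chemin and Zhang \cite{CZ}, Chae and Wolf \cite{CW}, and Wang, Wu and Zhang \cite{WWZ}.

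These results lead to the following question, which is recorded as open by Liu and Zhang \cite{LZ}.
\begin{center}
\emph{Is $(NS)$ globally well-posed if just one component of $v_0$ is small enough?}
\end{center}
The known positive results need further assumptions. In \cite{LZ}, both $v_0^3$ and the vertical vorticity $\omega_0=\pa_1v_0^2-\pa_2v_0^1$ are small compared with a power of $\nu$, or else the data vary fast in $x_3$ and satisfy several smallness conditions. In \cite{LZ2}, a derivative of $v_0$ in one direction is small.

In 2026, OpenAI \cite{OA} obtained finite-time blow-up for $(NS)$ with a smooth force; see Lei and Ren \cite{LR} for a self-contained proof. According to \cite[Section 1.3]{LR}, Alp\"oge and Buckmaster have announced Type I blow-up without force, through a backward discretely self-similar profile. Such results do not by themselves settle the question above. Data with $v_0^3=0$ form a subspace of infinite codimension, a singularity may be unstable, and by backward uniqueness one cannot join a given singular trajectory exactly from another datum. We shall overcome these difficulties.

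\medskip
\noindent{\bf Notations:} We fix $p\in\,]3,\infty[$ and set $\sigma=\frac12\bigl(1-\frac3p\bigr)$. We denote by $\PP$ the Leray projector, by $X$ the space of divergence-free fields in $L^p(\R^3)$, and by $\cD$ that of divergence-free fields in $C_c^\infty(\R^3)$. We put $Y=X\cap L^2$, and $\|f\|_Y=\|f\|_{L^2}+\|f\|_{L^p}$ for any field $f$. For $v_0\in X$, $S_tv_0$ is the mild solution of $(NS_\nu)$ and $T^*(v_0)$ is its lifespan. Finally, we introduce two subspaces of $\cD$, each with a seminorm $[\,\cdot\,]$:
\begin{align*}
\cH_1&=\bigl\{(\pa_2\psi,-\pa_1\psi,0):\ \psi\in C_c^\infty\bigr\},& [h]&=\|h^2\|_{L^2}+\|h^2\|_{L^\infty},\\
\cH_2&=\bigl\{\nabla\pa_3\phi-e_3\Delta\phi:\ \phi\in C_c^\infty\bigr\},& [h]&=0.
\end{align*}
The fields in $\cH_1$ have no vertical component, and those in $\cH_2$ have no vertical vorticity.

\medskip
Our first result says that these constraints on the data are forgotten instantly.

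\begin{thm}\label{thm1}
{\sl Let $\cH$ be $\cH_1$ or $\cH_2$, and let $b\in\cD$ and $\e,t_0>0$. Let $B$ be a compact metric space and $u_0:B\to Y$ a continuous map with $T^*(u_0(y))>t_0$ for all $y\in B$. Then there is a map $h:B\to\cH$, continuous for the norm of $Y$, such that for all $y\in B$,
$$[h(y)]\le\e,\qquad T^*(b+h(y))>t_0,\qquad \bigl\|S_{t_0}(b+h(y))-S_{t_0}u_0(y)\bigr\|_Y\le\e.$$}
\end{thm}

\begin{rmk}
Take $b=0$, $B$ a point and $t_0$ small. Then Theorem \ref{thm1} shows that, if all data in $\cH_1$ gave global solutions, the data giving global solutions would be dense in $Y$, hence among all divergence-free fields in $L^3$. So a positive answer to the question would exclude every stable blow-up, whatever its rate.
\end{rmk}

To reach unstable singularities as well, we use the following Type I condition.

\begin{defi}
{\sl A solution $v$ blows up at Leray's rate if its lifespan $T^*$ is finite and
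$$\sup_{0\le t<T^*}(T^*-t)^\sigma\|v(t)\|_{L^p}<\infty.$$}
\end{defi}

By \cite{Le}, no slower blow-up is possible. The condition holds for every $p>3$ if $|v(t,x)|\le C(|x|+\sqrt{T^*-t})^{-1}$. Our main result is the following.

\begin{thm}\label{thm2}
{\sl Let $\nu>0$, and let $\cH$ be $\cH_1$ or $\cH_2$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] For some datum in $X$, the solution of $(NS_\nu)$ blows up at Leray's rate.
\item[(ii)] For all $b\in\cD$ and $T,\e>0$, there is $h\in\cH$ with $[h]\le\e$ such that the solution of $(NS_\nu)$ with datum $b+h$ has lifespan $T$, blows up at Leray's rate, and is unbounded near $(T,0)$.
\end{enumerate}}
\end{thm}

Statement (i) involves no stability, non-degeneracy or finite energy assumption. If $u\in C(]-\infty,0[;X)$ is a nonzero mild solution with $u(t,x)=\lambda u(\lambda^2t,\lambda x)$ for some $\lambda>1$, then $(-t)^\sigma\|u(t)\|_{L^p}$ is periodic in $\log(-t)$, so that (i) holds. This gives at once:

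\begin{cor}\label{cor1}
{\sl Assume that $(NS)$ has a nonzero backward discretely self-similar solution in $C(]-\infty,0[;X)$. Then for every $\e>0$ there is $v_0\in\cD$ with
\begin{equation}\label{data}
v_0^3\equiv0,\qquad \|v_0^2\|_{L^2}+\|v_0^2\|_{L^\infty}\le\e,
\end{equation}
whose solution blows up in finite time. There is also a datum in $\cD$ with $\omega_0\equiv0$ whose solution blows up in finite time.}
\end{cor}

\begin{rmk}
{\rm(1)} Under (i), no condition on $v_0^3$ alone can ensure global regularity in $\cD$, since $b$ is arbitrary. The same is true of $\omega_0$. So neither of the two quantities which are assumed small in \cite[Theorem 1.1]{LZ} can be dropped. Moreover, no absolute smallness of two components in $L^3$ is sufficient. One cannot take $\e=0$ in \eqref{data}, as $v_0^1$ would then be independent of $x_1$.

{\rm(2)} We do not prove (i). The announcement of Alp\"oge and Buckmaster yields it for $\nu=1$ provided that their profile lies in $L^p$ for some finite $p>3$, as it does under the usual Type I decay. We have not checked their construction, and no proof below depends on it. Unstable singularities which are faster than Leray's rate are not covered by Theorem \ref{thm2}.
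\end{rmk}

The theorem of Fujita and Kato remains true with a force which is small in the scaling-invariant space $L^{\frac43}_t(L^2)$. From Theorem \ref{thm1} and \cite{OA,LR} we deduce, with no further assumption, that its one-component version is false.

\begin{cor}\label{cor2}
{\sl For every $\e>0$ there are $T>0$, a datum $v_0\in\cD$ satisfying \eqref{data}, and a force $f\in\bigcap_kC^\infty([0,T];H^k)$ with $\|f\|_{L^{4/3}(0,T;L^2)}\le\e$, such that the solution of $(NS)$ with force $f$ is smooth on $[0,T[$ and $\|v(t)\|_{L^\infty}\to\infty$ as $t\to T$.}
\end{cor}

\noindent{\it Sketch of the paper}. Section \ref{sec2} collects the local theory and the ergodic theorem that we need.

In Section \ref{sec3}, we add to the datum a wave of amplitude and frequency $N$. It disappears in a time of order $N^{-2}$, leaving a low-frequency field produced by its Reynolds stress. This is the mechanism of Bourgain and Pavlovi\'c \cite{BP}, which was used to generate prescribed flows by Coiculescu and Palasek \cite{CP} and by Palasek \cite{Pa}. We iterate it by a saturation argument modelled on that of Agrachev and Sarychev \cite{AS} in control theory; see also \cite{Sh}, and \cite{Ne} for forces with vanishing components. Here the only control is the initial datum. A large amplitude varying slowly along the polarization removes the sign constraint on the stress and also makes $h^2$ small.

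In Section \ref{sec4}, we rescale a singularity to get a compact set of singular solutions, in the spirit of \cite{AB}. A typical orbit in this set has a stable manifold of finite codimension, as in the theory of Ruelle \cite{Ru} and Lian and Lu \cite{LL}; we give a direct proof. Since Theorem \ref{thm1} holds for continuous families, Brouwer's theorem then provides a datum in $b+\cH$ whose solution lands exactly on this manifold.

\section{Preliminaries}\label{sec2}

Constants may depend on $\nu$ and $p$. Mild solutions solve $v=e^{t\Delta_\nu}v_0-\cB(v,v)$, where
$$\cB(f,g)(t)=\int_0^te^{(t-s)\Delta_\nu}\PP\dive(f\otimes g)(s)\,ds.$$
The kernel of $e^{t\Delta_\nu}\PP\dive$ is bounded by $C(\sqrt t+|x|)^{-4}$. Hence, with $\mu=\frac12+\frac3{2p}<1$ and for $q\in\{2,p\}$,
\begin{align}
\|\cB(f,g)(t)\|_{L^q}+\|\cB(g,f)(t)\|_{L^q}&\le C\int_0^t(t-s)^{-\mu}\|f\|_{L^p}\|g\|_{L^q}\,ds,\label{B1}\\
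\|\cB(f,g)(t)\|_{L^q}+\|\cB(g,f)(t)\|_{L^q}&\le C\int_0^t(t-s)^{-\frac12}\|f\|_{L^\infty}\|g\|_{L^q}\,ds.\label{B2}
\end{align}
The second inequality also holds for $q=\infty$. Neither of them requires $f$ or $g$ to be divergence free.

\begin{lem}\label{local}
{\sl Let $Z$ be $X$ or $Y$.
\begin{enumerate}
\item Each $v_0\in Z$ generates a unique maximal solution in $C([0,T^*[;Z)$. The lifespan does not depend on $Z$, and $\|v(t)\|_{L^p}\to\infty$ as $t\to T^*$ if $T^*<\infty$. For $v_0\in\cD$, $v$ is the classical smooth solution of finite energy.
\item Let $T^*(v_0)>t_0$ and $\|S_tv_0\|_Z\le M$ on $[0,t_0]$. Then the maps $S_t$, $t\le t_0$, are defined and $C^2$ on a ball of $Z$ around $v_0$. The radius and the $C^2$ bounds depend only on $M$ and $t_0$. For $t_1>0$, each derivative of $v$ is bounded in $Z\cap L^\infty$ on $[t_1,t_0]$, in terms of its order, $M$, $t_0$ and $t_1$.
\item There is $\e_0>0$ such that $v_0\in X$ and $\|v_0\|_{L^\infty}\le\e_0$ imply $T^*(v_0)>1$ and $\|S_tv_0\|_{L^\infty}\le\frac32\e_0$ on $[0,1]$.
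\item Let $v_{0,n}\rightharpoonup v_0$ in $X$, and let the solutions $S_tv_{0,n}$ exist and be uniformly bounded in $X$ on $[0,t_0]$. Then $T^*(v_0)>t_0$, and $S_tv_{0,n}\to S_tv_0$ weakly in $X$ and locally uniformly for each $t\in\,]0,t_0]$.
\end{enumerate}}
\end{lem}

\begin{proof}
Parts (1)--(3) are the classical subcritical theory, based on \eqref{B1} and \eqref{B2}; see \cite{Le,FJR}. For (4), part (2) and Ascoli's theorem give a subsequence converging locally uniformly on $]0,t_0]\times\R^3$. The products converge weakly in $L^{p/2}$ at each positive time. So the limit solves the integral equation with datum $v_0$ and lies in $L^\infty(0,t_0;X)$. Solutions in this class are unique by \eqref{B1}, and the claim follows from (1).
\end{proof}

\begin{lem}\label{compact}
{\sl If $v_0\in X$ and $0<t<T^*(v_0)$, then $DS_t(v_0)-e^{t\Delta_\nu}$ is compact on $X$.}
\end{lem}

\begin{proof}
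Let $v(s)=S_sv_0$. The field $z(s)=DS_s(v_0)w$ solves
$$z=e^{s\Delta_\nu}w-\cB(v,z)-\cB(z,v),$$
and $\|z(s)\|_{L^p}\le C\|w\|_{L^p}$ on $[0,t]$. Since $\mu<1$, the same formula gives $\|z(s)\|_{H^{\delta,p}}\le C_s\|w\|_{L^p}$ for $s>0$ and $0<\delta<2(1-\mu)$. Hence, if $w_n\rightharpoonup0$, then $z_n(s)\to0$ in $L^p_{\rm loc}$ for each $s>0$. As $v(s)\in L^p$, it follows that $v(s)\otimes z_n(s)\to0$ in $L^{p/2}$. By dominated convergence, $\cB(v,z_n)(t)+\cB(z_n,v)(t)\to0$ in $L^p$. This proves the lemma, because $X$ is reflexive.
\end{proof}

We shall use the multiplicative ergodic theorem of Gonz\'alez-Tokman and Quas \cite[Section 2]{GQ} in the following form.

\begin{thm}\label{MET}
{\sl Let $\tau$ be an invertible ergodic measure-preserving map of a Lebesgue probability space $\Sigma$. Let $A:\Sigma\to\mathcal L(X)$ be bounded and strongly measurable. Assume that each $A(s)$ is the sum of a compact operator and an operator of norm at most $e^{-\kappa}$, where $\kappa>0$. Put $A^{(n)}(s)=A(\tau^{n-1}s)\cdots A(s)$.

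Then there are $\gamma\in\,]0,\kappa[$ and, on an invariant set of full measure, a measurable splitting $X=E(s)\oplus F(s)$ into closed subspaces with the following properties. The space $E(s)$ has finite dimension. The operator $A(s)$ maps $E(s)$ bijectively onto $E(\tau s)$, and $F(s)$ into $F(\tau s)$. There is a finite measurable function $C(s)$ which bounds the norms of the two projections and satisfies
\begin{equation}\label{dich}
\|A^{(n)}(s)g\|\ge C(s)^{-1}e^{-\gamma n}\|g\|,\qquad\|A^{(n)}(s)f\|\le C(s)e^{-\gamma n}\|f\|
\end{equation}
for all $n\ge0$, $g\in E(s)$ and $f\in F(s)$.}
\end{thm}

Let us explain how this form follows from \cite{GQ}. The index of compactness of the cocycle is at most $-\kappa$. So above any level greater than $-\kappa$ there are finitely many Lyapunov exponents, each of finite multiplicity. Choose $\gamma$ so that $-\gamma$ is not an exponent. Let $E$ be the sum of the Oseledets spaces with exponents greater than $-\gamma$, and $F$ the next space of the Oseledets filtration. If there is no such exponent, take $E=\{0\}$ and $F=X$. The second bound in \eqref{dich} follows from the Banach-Steinhaus theorem. The first follows from the finite-dimensional Oseledets theorem applied on $E$, which gives the growth rate of the smallest singular value.

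\section{The proof of Theorem \ref{thm1}}\label{sec3}

\subsection{Estimates for oscillating data}
For $N\ge1$ and a real function $a\in C_c^\infty(\R^3)$, we use two kinds of waves $w_N[a]\in\cD$. The first one is
\begin{equation}\label{wave1}
w_N[a]=(\pa_2\psi,-\pa_1\psi,0)\quad\hbox{with}\quad\psi=a\sin(Nx_2),
\end{equation}
for which we set $\xi=e_2$ and $\theta=e_1$. The second one is, for non-parallel unit vectors $\zeta$ and $\xi$,
\begin{equation}\label{wave2}
w_N[a]=\nabla(\zeta\cdot\nabla\phi)-\zeta\Delta\phi=-\PP(\zeta\Delta\phi)\quad\hbox{with}\quad\phi=N^{-1}a\cos(N\xi\cdot x),
\end{equation}
for which we set $\theta=\zeta-(\zeta\cdot\xi)\xi$. In both cases $\theta\cdot\xi=0$, $w_N[a]$ is linear in $a$, and
\begin{equation}\label{form}
w_N[a]=N\theta a\cos(N\xi\cdot x)+\hbox{terms of the form }g\,e^{\pm iN\xi\cdot x},
\end{equation}
where each $g$ is a combination of derivatives of $a$ with coefficients bounded in $N$. We write $\pa_\theta=\theta\cdot\nabla$, $\lambda=\xi_1^2+\xi_2^2+\nu^2\xi_3^2$, and
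$$K[a]=\frac1{4\lambda}\PP\bigl(\theta\,\pa_\theta(a^2)\bigr).$$

\begin{prop}\label{kick}
{\sl Let $b:B\to Y$ be continuous, and let $a$ be a continuous map from $B$ to a finite-dimensional subspace of $C_c^\infty$. Assume that $T^*(b-K[a])>t_0$ on $B$. Then $T^*(b+w_N[a])>t_0$ on $B$ for large $N$, and
$$\lim_{N\to\infty}\sup_B\bigl\|S_{t_0}(b+w_N[a])-S_{t_0}(b-K[a])\bigr\|_Y=0.$$}
\end{prop}

\begin{proof}
All constants below are independent of $N$, of $y\in B$ and of $t\in[0,t_0]$. Put
$$v(t)=S_t(b+w_N[a]),\quad u(t)=S_t(b-K[a]),\quad W=N\theta a\cos(N\xi\cdot x)e^{-\lambda N^2t},$$
and $\eta(t)=(1+N^2t)^{-\frac12}$. By compactness of $B$ and Lemma \ref{local}, $\|u(t)\|_Y\le C$.

We need two elementary bounds. Rescaling time by $N^2$ gives, for $c>0$,
\begin{equation}\label{conv}
\int_0^t\Bigl(N^2\eta(t-s)+N(t-s)^{-\frac12}\Bigr)e^{-cN^2s}\,ds\le C\eta(t).
\end{equation}
Next, for $g\in C_c^\infty$ and $k\ne0$, we have
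$$iN|k|^2ge^{iNk\cdot x}=k\cdot\nabla(ge^{iNk\cdot x})-(k\cdot\nabla g)e^{iNk\cdot x}.$$
Using this identity when $N^2t\ge1$, we find
\begin{equation}\label{osc}
\bigl\|e^{t\Delta_\nu}(ge^{iNk\cdot x})\bigr\|_Y\le C\eta(t).
\end{equation}

\noindent$\bullet$ \underline{The linear term.}
The field $(\pa_t-\Delta_\nu)W$ is $N^2e^{-\lambda N^2t}$ times a sum of terms $ge^{\pm iN\xi\cdot x}$ as in \eqref{form}. So Duhamel's formula and \eqref{form}--\eqref{osc} give
\begin{equation}\label{lin}
\|e^{t\Delta_\nu}w_N[a]-W(t)\|_Y\le C\eta(t).
\end{equation}

\noindent$\bullet$ \underline{The self-interaction of the wave.}
Since $\theta\cdot\xi=0$,
$$\dive(W\otimes W)=\tfrac12N^2e^{-2\lambda N^2t}\,\theta\,\pa_\theta(a^2)\bigl(1+\cos(2N\xi\cdot x)\bigr).$$
By \eqref{conv} and \eqref{osc}, the oscillating part contributes at most $C\eta(t)$ to $\|\cB(W,W)(t)\|_Y$. The other part contributes the field
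$$\int_0^t2\lambda N^2e^{-2\lambda N^2s}e^{(t-s)\Delta_\nu}K[a]\,ds.$$
As $\|(e^{(t-s)\Delta_\nu}-e^{t\Delta_\nu})K[a]\|_Y\le Cs$, this differs from $e^{t\Delta_\nu}K[a]$ by at most $C(e^{-2\lambda N^2t}+N^{-2})$. Therefore
\begin{equation}\label{quad}
\|e^{t\Delta_\nu}K[a]-\cB(W,W)(t)\|_Y\le C\eta(t).
\end{equation}

\noindent$\bullet$ \underline{The remainder.}
As long as $v$ exists, $z=v-W-u$ satisfies
\begin{align*}
z={}&\bigl(e^{t\Delta_\nu}w_N[a]-W\bigr)+\bigl(e^{t\Delta_\nu}K[a]-\cB(W,W)\bigr)\\
&-\cB(W,u+z)-\cB(u+z,W)-\cB(u+z,u+z)+\cB(u,u).
\end{align*}
Let $f(t)=\|z(t)\|_Y$ and $I(t)=\int_0^t(t-s)^{-\mu}(1+f)f\,ds$. From \eqref{B1}, \eqref{B2}, \eqref{conv}, \eqref{lin} and \eqref{quad}, we get
\begin{equation}\label{rem}
f(t)\le C\eta(t)+C\int_0^t(t-s)^{-\frac12}Ne^{-\lambda N^2s}f(s)\,ds+CI(t).
\end{equation}
Consider an interval $[0,t_1]\subset[0,t_0]$ on which $v$ exists and $I\le1$. By H\"older's inequality, the integral in \eqref{rem} is at most
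$$\Bigl(\int_0^t(t-s)^{-\frac23}N^{\frac23}e^{-\frac23\lambda N^2s}ds\Bigr)^{\frac34}\Bigl(\int_0^tN^2e^{-2\lambda N^2s}f^4ds\Bigr)^{\frac14}.$$
The first factor is bounded independently of $N$. So Gronwall's lemma, applied to $f^4$, gives $f\le C$ on $[0,t_1]$.

Now fix $m<\infty$ with $\mu m/(m-1)<1$. Inserting $f\le C$ into \eqref{rem} and using \eqref{conv}, we obtain
$$I(t)\le C\|f\|_{L^m(0,t)},\qquad f(t)\le C\eta(t)+C\|f\|_{L^m(0,t)}.$$
Gronwall's lemma now yields $\|f\|_{L^m(0,t_1)}\le C\|\eta\|_{L^m(0,t_0)}$, which tends to zero as $N\to\infty$. Thus $I\le\frac12$ on $[0,t_1]$ for large $N$.

Since $I$ is continuous and $I(0)=0$, the bounds $I\le\frac12$ and $f\le C$ hold as long as $v$ exists in $[0,t_0]$. By Lemma \ref{local}, $v$ exists beyond $t_0$. Finally, $f(t_0)$ and $\|W(t_0)\|_Y$ tend to zero, which completes the proof.
\end{proof}

\subsection{The proof of Theorem \ref{thm1}}
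We fix $B$ and $\cH$.

\begin{defi}
{\sl A map $c\in C(B;Y)$ is attainable if the following holds. For all $b\in C(B;Y)$ and $\e,t_0>0$ with $T^*(b+c)>t_0$ on $B$, there is $h\in C(B;Y)$ with values in $\cH$ such that, on $B$,
$$[h]\le\e,\qquad T^*(b+h)>t_0,\qquad\|S_{t_0}(b+h)-S_{t_0}(b+c)\|_Y\le\e.$$
We denote by $\cA$ the set of attainable maps. We denote by $\cV$ the set of $c\in Y$ such that $\alpha c\in\cA$ for all $\alpha\in C(B;\R)$.}
\end{defi}

By Lemma \ref{local} (2) and compactness of $B$, the set $\cA$ is closed in $C(B;Y)$. It is also stable under addition. Indeed, let $c_1,c_2\in\cA$. We first replace $c_1$ by some $h_1$, with $b+c_2$ in the role of $b$. We then replace $c_2$ by some $h_2$, with $b+h_1$ in the role of $b$, and we take $h=h_1+h_2$. It follows that $\cV$ is a closed linear subspace of $Y$.

\begin{lem}\label{sat}
{\sl Assume one of the following:
\begin{enumerate}
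\item[(a)] $\cH=\cH_1$ and $w_N$ is given by \eqref{wave1};
\item[(b)] $w_N$ is given by \eqref{wave2}, and $w_N[a]\in\cV$ for all $N$ and $a$.
\end{enumerate}
Then $\PP(\theta f)\in\cV$ for every scalar function $f\in L^2\cap L^p$.}
\end{lem}

\begin{proof}
Let $g\in C_c^\infty$, $\alpha\in C(B;\R)$ and $c=-\frac{\alpha}{4\lambda}\PP(\theta\,\pa_\theta g)$. We claim that $c\in\cA$.

Choose $\chi\in C_c^\infty$ equal to $1$ on a ball centered at the origin and containing the support of $g$. For $\Lambda\ge1$, let $\chi_\Lambda$ be obtained by stretching $\chi$ by the factor $\Lambda^6$ in the direction $\theta$. Then $\chi_\Lambda=1$ on the support of $g$, and
$$\|\pa_\theta\chi_\Lambda\|_{L^q}+\|\pa_\theta(\chi_\Lambda^2)\|_{L^q}\le C\Lambda^{-3}\qquad(2\le q\le\infty).$$
We take
$$a=\Lambda\chi_\Lambda+\frac{\alpha g}{2\Lambda},\qquad\hbox{so that}\qquad a^2=\Lambda^2\chi_\Lambda^2+\alpha g+\frac{\alpha^2g^2}{4\Lambda^2}.$$
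Uniformly on $B$, this gives
\begin{equation}\label{amp}
\|c+K[a]\|_Y+\|\pa_\theta a\|_{L^2}+\|\pa_\theta a\|_{L^\infty}\le C\Lambda^{-1}.
\end{equation}

Let $b$, $\e$ and $t_0$ be as in the definition. We fix $\Lambda$ large and then take $N$ large. By \eqref{amp}, Lemma \ref{local} (2) and Proposition \ref{kick}, we have $T^*(b+w_N[a])>t_0$ and
$$\|S_{t_0}(b+w_N[a])-S_{t_0}(b+c)\|_Y\le\e/2.$$
In case (a), $h=w_N[a]$ takes values in $\cH_1$ and $h^2=-\pa_1a\,\sin(Nx_2)$. So $[h]\le C\Lambda^{-1}\le\e$ by \eqref{amp}. In case (b), the map
$$w_N[a]=\Lambda w_N[\chi_\Lambda]+\frac\alpha{2\Lambda}w_N[g]$$
is attainable, so it can be replaced by an admissible $h$ at the cost of a further error $\e/2$. This proves the claim.

Thus $\PP(\theta\,\pa_\theta g)\in\cV$ for all $g\in C_c^\infty$. It remains to see that $\pa_\theta C_c^\infty$ is dense in $L^2\cap L^p$. For $f\in C_c^\infty$, the function $f-\frac1n\sum_{j=1}^nf(\cdot-jR\theta)$ belongs to $\pa_\theta C_c^\infty$. If $R$ is so large that the translates have disjoint supports, their average is $O(n^{-1/2})$ in $L^2\cap L^p$.
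\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $\cH=\cH_1$, Lemma \ref{sat} (a) shows that $\PP(e_1f)\in\cV$ for all $f\in L^2\cap L^p$. So $\cV$ contains all waves \eqref{wave2} with $\zeta=e_1$. If $\cH=\cH_2$, then $\cH\subset\cV$, so $\cV$ contains all waves \eqref{wave2} with $\zeta=e_3$.

In both cases, Lemma \ref{sat} (b) shows that $\PP(\theta f)\in\cV$ whenever $\theta=\zeta-(\zeta\cdot\xi)\xi$ with $|\xi|=1$. These vectors $\theta$ span $\R^3$. Hence $\cV=Y$.

By partitions of unity, the finite sums $\sum_j\alpha_jc_j$ with $\alpha_j\in C(B;\R)$ and $c_j\in Y$ are dense in $C(B;Y)$. Therefore $\cA=C(B;Y)$. The theorem is the statement that $u_0-b\in\cA$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
By \cite{OA} and \cite[Section 1.1]{LR}, there is a smooth solution $u$ of $(NS)$ on $[0,1[\,\times\R^3$ with a force $g\in C_c^\infty$, whose velocity and pressure are supported in a fixed compact set in space, and such that $\|u(t)\|_{L^\infty}\to\infty$ as $t\to1$. We move the origin of time close to the singular time. Then $u$ blows up at some time $T$, $u(0)\in\cD$, and $\|g\|_{L^{4/3}(0,T;L^2)}\le\e/2$.

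For small $t$, we have $\|S_tu(0)-u(t)\|_{H^2}\le Ct$. Let $\delta>0$ be small, and apply Theorem \ref{thm1} with $\cH=\cH_1$, $b=0$ and $t_0=\delta/2$. By Lemma \ref{local} (2) and interpolation, we obtain $v_0\in\cD$ satisfying \eqref{data}, with $T^*(v_0)>2\delta$, such that $z=S_tv_0-u$ obeys $\|z\|_{H^2}\le C\delta$ on $[\delta,2\delta]$. Here $C$ does not depend on $\delta$.

Let $\chi(t)$ be smooth, equal to $1$ for $t\le\delta$ and to $0$ for $t\ge2\delta$, with $0\le\chi\le1$ and $|\chi'|\le C/\delta$. Then $v=u+\chi z$ has datum $v_0$, blows up at $T$, and solves $(NS)$ with the force
$$f=(1-\chi)g+\chi'z-\chi(1-\chi)\,z\cdot\nabla z.$$
The last two terms are $O(\delta^{3/4})$ in $L^{4/3}(0,T;L^2)$, so it suffices to take $\delta$ small.
\end{proof}

\section{Blow-up from data with a vanishing component}\label{sec4}

We now prove Theorem \ref{thm2}. Since (ii) obviously implies (i), we assume (i). In this section $\|\cdot\|$ is the norm of $X$.

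\subsection{A stable manifold of singular solutions}
For $U\in X$ with $T^*(U)>\frac34$, we define
$$\cF U(x)=\tfrac12(S_{3/4}U)(x/2).$$
If $v(t)=S_tU$ and $t_n=1-4^{-n}$, then $\cF^nU=2^{-n}v(t_n,2^{-n}\cdot)$. For $M>0$, let
$$\cK_M=\bigl\{U\in X:\ T^*(U)\ge1,\ \ \|S_tU\|\le M(1-t)^{-\sigma}\ \hbox{ for }0\le t<1\bigr\}.$$
This set is invariant under translations and, by scaling, under $\cF$. By Lemma \ref{local} (4), it is compact and metrizable for the weak topology. By the same lemma, $\cF$ is continuous from $\cK_M$, with the weak topology, both to itself and to the space of continuous fields with locally uniform convergence. After rescaling, (i) provides $M$ and $U^*\in\cK_M$ with $T^*(U^*)=1$.

\begin{lem}\label{invariant}
{\sl There is a nonempty weakly compact set $\cK\subset\cK_M$ such that $\cF(\cK)\subset\cK$ and $0\notin\cK$.}
\end{lem}

\begin{proof}
Let $\e_0$ be as in Lemma \ref{local} (3). We claim that there is $R>0$ such that, for $U\in\cK_M$,
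\begin{equation}\label{parent}
|\cF^2U(0)|\ge\e_0\quad\Longrightarrow\quad\max_{|x|\le R}|\cF U(x)|\ge\e_0.
\end{equation}
If not, we take a weak limit of counterexamples with $R\to\infty$. This gives $U\in\cK_M$ with $\|\cF U\|_{L^\infty}\le\e_0$ and $|\cF^2U(0)|\ge\e_0$. But Lemma \ref{local} (3) then implies $\|\cF^2U\|_{L^\infty}\le\frac34\e_0$, a contradiction.

Let $v(t)=S_tU^*$ and, for $n\ge1$,
$$\cZ_n=\{x:\ 2^{-n}|v(t_n,x)|\ge\e_0\}.$$
Since $T^*(\cF^nU^*)=1$, this set is nonempty by Lemma \ref{local} (3). It is compact, because $v(t_n)$ is Lipschitz and belongs to $L^p$. We apply \eqref{parent} to the translates of $\cF^{n-1}U^*$. This shows that every point of $\cZ_{n+1}$ lies within distance $2^{-n}R$ of $\cZ_n$. So the closed $2^{1-n}R$-neighborhoods of the sets $\cZ_n$ form a decreasing sequence of nonempty compact sets. After a translation, we may assume that they all contain the origin. Then $U^*$ belongs to
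$$\cK=\Bigl\{U\in\cK_M:\ \max_{|x|\le2R}|\cF^nU(x)|\ge\e_0\ \hbox{ for all }n\ge1\Bigr\}.$$
This set is weakly closed and invariant, and it does not contain $0$.
\end{proof}

Let $\Sigma$ be the set of sequences $(U_n)_{n\in\mathbb Z}$ in $\cK$ with $\cF U_n=U_{n+1}$. It is a nonempty compact metrizable space, and the shift $\tau$ is a homeomorphism of $\Sigma$. We fix an ergodic invariant Borel probability measure on $\Sigma$.

For $s=(U_n)\in\Sigma$, put $A(s)=D\cF(U_0)$. By Lemma \ref{local} (2), $A$ is bounded. It is measurable, because $D\cF$ is continuous for the norm topology, and the weak and norm topologies of $X$ have the same Borel sets. The operator $w\mapsto\frac12(e^{\frac34\Delta_\nu}w)(\cdot/2)$ has norm at most $4^{-\sigma}$ on $X$. By Lemma \ref{compact}, it differs from $A(s)$ by a compact operator. So Theorem \ref{MET} applies, with $\kappa=\sigma\log4$.

Choose $C_0$ so that the set $\{C(s)\le C_0\}$ has positive measure. By Birkhoff's theorem, there is a point $s=(U_n)$ in this set such that
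$$\cN=\{n\ge0:\ C(\tau^ns)\le C_0\}$$
has a positive density. We fix this orbit and write
$$A_n=D\cF(U_n),\quad A(n,l)=A_{n-1}\cdots A_l,\quad E_n=E(\tau^ns),\quad F_n=F(\tau^ns).$$
By Lemma \ref{local} (2), there is $L\ge1$ such that $\|A_n\|\le L$ and, for $\|w\|,\|w'\|\le1/L$,
\begin{equation}\label{taylor}
\begin{split}
&\cF(U_n+w)=U_{n+1}+A_nw+Q_n(w),\qquad Q_n(0)=0,\\
&\|Q_n(w)-Q_n(w')\|\le L(\|w\|+\|w'\|)\|w-w'\|.
\end{split}
\end{equation}

\begin{prop}\label{manifold}
{\sl There are $\rho>0$ and a continuous map $\Phi:\{f\in F_0:\|f\|\le\rho\}\to E_0$, with $\|\Phi(f)\|\le C\|f\|^2$, such that all the iterates below are defined and
$$\bigl\|\cF^n\bigl(U_0+f+\Phi(f)\bigr)-U_n\bigr\|\le Ce^{-\gamma n}\|f\|\le1/L\qquad(n\ge0).$$}
\end{prop}

\begin{proof}
For $k\ge0$, let $m=m(k)$ be the first element of $\cN$ greater than $k$. Let $d_k$ be the largest gap between consecutive elements of $\cN\cap[0,m]$. Since $\cN$ contains $0$ and has a positive density, $d_k=o(k)$.

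Given $q\in X$, we split
$$A(m,k+1)q=q_E+q_F\in E_m\oplus F_m,\qquad\|q_E\|+\|q_F\|\le2C_0L^{d_k}\|q\|.$$
Let $g\in E_0$ be the unique vector with $A(m,0)g=q_E$. For $n\ge0$, we define
$$G(n,k)q=\mathbf 1_{n>k}\,A(n,k+1)q-A(n,0)g.$$
Then
\begin{equation}\label{green}
G(n+1,k)=A_nG(n,k)+\mathbf 1_{n=k}\,{\rm Id},\qquad G(0,k)X\subset E_0.
\end{equation}

Let us estimate $G(n,k)$. If $n\ge m$, then $G(n,k)q=A(n,m)q_F$. By \eqref{dich} at time $m$, its norm is at most $C_0e^{-\gamma(n-m)}\|q_F\|$, and $m\le k+d_k$.

If $n<m$, let $l$ be the last element of $\cN$ with $l\le n$. Then $n-l\le d_k$ and $m-l\le k-n+2d_k$. By \eqref{dich} at time $l$,
$$\|A(n,0)g\|\le L^{d_k}\|A(l,0)g\|\le C_0L^{d_k}e^{\gamma(m-l)}\|q_E\|.$$
The term $A(n,k+1)q$ occurs here only if $0<n-k<d_k$, and its norm is then at most $L^{d_k}\|q\|$.

Since $d_k=o(k)$, we obtain in all cases
\begin{equation}\label{greenbound}
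\|G(n,k)\|\le C(Le^\gamma)^{2d_k}e^{\gamma(k-n)}\le C'e^{\frac32\gamma k}e^{-\gamma n}.
\end{equation}

For $f\in F_0$, we now consider the equation
$$w_n=A(n,0)f+\sum_{k\ge0}G(n,k)Q_k(w_k)\qquad(n\ge0)$$
in the space of sequences with norm $\|w\|_*=\sup_ne^{\gamma n}\|w_n\|$. By \eqref{dich}, the first term has norm at most $C_0\|f\|$. By \eqref{taylor} and \eqref{greenbound}, the sum is Lipschitz on the ball of small radius $r$, with constant at most $Cr\sum_ke^{-\gamma k/2}$. For small $f$, the contraction principle gives a solution depending continuously on $f$, with $\|w\|_*\le2C_0\|f\|$.

By \eqref{green}, $w_{n+1}=A_nw_n+Q_n(w_n)$, that is, $\cF(U_n+w_n)=U_{n+1}+w_{n+1}$. Moreover, $\Phi(f)=w_0-f$ belongs to $E_0$ and satisfies $\|\Phi(f)\|\le C\|f\|^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Scaling preserves $\cD$ and $\cH$, and it changes $[\,\cdot\,]$ by at most a constant factor. So we may assume that $T=1$.

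Let $\delta>0$ be small, and let $B$ be the closed ball of radius $\delta$ in the finite-dimensional space $E_0$. Let $J:E_0\to E_{-1}$ be the inverse of $A_{-1}|_{E_{-1}}$. By \eqref{taylor},
$$\|\cF(U_{-1}+Jy)-U_0-y\|\le C\delta^2\qquad(y\in B).$$
Since $Y$ is dense in $X$, we can approximate $U_{-1}$ and a basis of $E_{-1}$ by elements of $Y$. This gives a continuous map $u_0:B\to Y$ with $T^*(u_0(y))>\frac34$ and $\|\cF u_0(y)-U_0-y\|\le C\delta^2$.

We apply Theorem \ref{thm1} with $t_0=\frac34$ and with $\min(\e,\delta^2)$ in place of $\e$. We obtain $h:B\to\cH$ with $[h(y)]\le\e$ and
$$\cF(b+h(y))=U_0+y+r(y),\qquad\|r(y)\|\le C\delta^2,$$
where $r:B\to X$ is continuous and $C$ does not depend on $\delta$.

Let $\Pi_E$ and $\Pi_F$ be the projections associated with $X=E_0\oplus F_0$. For small $\delta$, the continuous map
$$y\longmapsto\Phi(\Pi_Fr(y))-\Pi_Er(y)$$
is defined on $B$ and maps $B$ into itself. By Brouwer's theorem, it has a fixed point $y_*$. We put $v_0=b+h(y_*)$ and $f=\Pi_Fr(y_*)$. Then
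$$\cF v_0=U_0+f+\Phi(f).$$
By Proposition \ref{manifold}, all iterates of $v_0$ are defined, and
\begin{equation}\label{final}
\|\cF^{n+1}v_0-U_n\|\le Ce^{-\gamma n}.
\end{equation}
Hence $v(t)=S_tv_0$ exists on $[0,1[$. By Lemma \ref{local} (2), the solutions issuing from $\cF^nv_0$ are bounded in $X$ on $[0,\frac34]$, uniformly in $n$. After rescaling, this means that $\|v(t)\|\le C(1-t)^{-\sigma}$ on $[0,1[$.

Suppose that $v$ is bounded near $(1,0)$. Then $\cF^nv_0=2^{-n}v(t_n,2^{-n}\cdot)$ tends to zero locally uniformly. Being bounded in $X$, it tends to zero weakly. By \eqref{final}, $U_n\rightharpoonup0$. This is impossible, since $U_n\in\cK$, and $\cK$ is weakly compact and does not contain $0$.

Therefore $v$ is unbounded near $(1,0)$, its lifespan is exactly $1$, and it blows up at Leray's rate. This proves (ii) and completes the proof of Theorem \ref{thm2}. \qed

\end{document}
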